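\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}

\newtheorem{Prop}{Proposition}
\newtheorem{Theo}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Cor}{Corollary}

\begin{document}

\title{Delocalization and heating for quasi-periodically switched systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider quantum systems whose Hamiltonian is switched among finitely many values according to a quasi-periodic rule, given by a Sturmian sequence or a sampled square wave. We prove that, for almost every frequency, time averages retain only the quantities that are conserved by each step separately, as they would under a random drive. The Hilbert space and the steps are arbitrary, and the convergence obeys a universal logarithmic bound. It follows that an arbitrarily weak drive of this kind destroys Anderson localization in every dimension and at every disorder, heats a Fermi sea to infinite temperature, and destroys many-body localization in the random field Ising model.
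\end{abstract}

\tableofcontents

\section{Introduction}

Let $H_0$ and $H_1$ be two Hamiltonians, for instance two strongly disordered Anderson Hamiltonians on $\Z^d$ with the same potential and slightly different hopping amplitudes. Given a duration $\tau>0$ and a sequence $w_0,w_1,\dots$ of zeros and ones, set
\begin{equation}\label{switch}
H(t)=H_{w_n}\qquad\text{for }n\tau\le t<(n+1)\tau .
\end{equation}
If the sequence is periodic and the period is short enough, Ducatez and Huveneers \cite{DH} proved that Anderson localization survives. Their theorem requires no smoothness in time, and switching protocols were their reason for this generality. At the other extreme, Markovian noise destroys localization \cite{Pillet,Schenker}.

The simplest sequences in between come from a rotation of the circle, such as
\begin{equation}\label{sturm}
w_n=\lfloor\theta+(n+1)\alpha\rfloor-\lfloor\theta+n\alpha\rfloor .
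\end{equation}
This signal is periodic for rational $\alpha$. For irrational $\alpha$ it is still deterministic, with zero entropy and a pure point power spectrum. Does the system respond to it as to a periodic drive, or as to noise? Theorem \ref{Tergodic} below shows that, for almost every $\alpha$, the time averages are those of noise. This holds for every quantum system, finite or infinite, with or without interactions.

\paragraph{Localization and quasi-periodic driving.}
The rigorous results available for the driven Anderson model point toward stability. Soffer and Wang \cite{SW} treated a periodic perturbation localized in space. Bourgain and Wang \cite{BW} extended this to smooth quasi-periodic perturbations, again localized in space, for a large set of frequencies. For smooth drives acting everywhere, we know only numerical and heuristic work, see \cite{Hatami,LCC}.

Quasi-periodic switching has been studied in physics since \cite{Sutherland}, mostly with the Fibonacci sequence, for which $\alpha$ in \eqref{sturm} is the inverse golden mean. For a strongly disordered spin chain, Dumitrescu, Vasseur and Potter \cite{DVP} found numerically a logarithmically slow relaxation followed by thermalization. Related simulations are in \cite{TBS}. Corollaries \ref{Canderson} and \ref{Cspins} prove that localization is eventually lost, for almost every $\alpha$. For the Anderson model it is enough to drive a single site, so the stability found in \cite{BW} does not extend to drives with jumps.

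\paragraph{Resonance counting.}
A heuristic count explains why the question is delicate. The signal \eqref{sturm} has a Fourier component of size about $1/|k|$ at frequency $k\alpha$ modulo $1$. Two localized levels, coupled by the drive with strength $g$, are resonant with the $k$-th harmonic with probability about $g/|k|$. The sum over $k$ diverges, but only logarithmically. One therefore expects localization to fail on exponentially long time scales, by which time perturbation theory no longer applies. Theorem \ref{Trate} gives a non-perturbative bound of this type: $N$ steps of the drive do at least as much as a random drive acting for a time $(\log N)^{2/5}$.

\paragraph{Heating and ergodicity.}
A driven system either keeps an effective conserved energy or heats up to infinite temperature. In the localized periodic regime, an effective Hamiltonian is constructed in \cite{DH}. Corollary \ref{Cheating} shows that under quasi-periodic switching the same model, filled with a positive density of fermions, heats completely from any initial temperature.

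The closest earlier theorems concern finite systems. Pilatowsky-Cameo, Dag, Ho and Choi \cite{PDHC} proved that generalized Fibonacci products equidistribute for almost every pair of unitary matrices. Scheglov has obtained related results for typical compact group extensions of interval exchanges. When the steps generate a finite group, Theorem \ref{Tergodic} follows from the theorem of Kerckhoff, Masur and Smillie \cite{KMS} on translation surfaces. Here the steps are prescribed and may act in infinite dimension, as they must in a localization problem. We know of no earlier result in this generality.

The proof views the drive as a linear flow on a punctured torus carrying a flat unitary bundle, and makes the frequency $\alpha$ complex. The partial isometry between the two Cauchy--Riemann operators of a flat surface, and the study of its resolvent as a function of the direction, are due to Forni \cite{Forni}. We combine them with a construction of test sections of small energy. No estimate depends on the dimension of the fibre.

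\paragraph{Organisation of the paper.}
Section \ref{Smodel} defines the protocols and states the results. Section \ref{Sproof} deduces the two theorems from an energy estimate, proved in Section \ref{Senergy}, and from the construction of test sections, carried out in Section \ref{Stest}. The applications are proved in Section \ref{Scor}.

\section{Models and results}\label{Smodel}

\subsection{The models}

Let $\cH$ be a separable complex Hilbert space, with inner product $(\cdot,\cdot)$ linear in the second variable. Let $(U_a)$ be a finite family of unitary operators on $\cH$. For \eqref{switch} one takes $U_a=e^{-i\tau H_a}$. Given a frequency $\alpha\in(0,1)$ and a phase $\theta\in[0,1)$, the evolution after $n$ steps is
\[
U(\theta,n)=U_{w(\theta+(n-1)\alpha)}\cdots U_{w(\theta+\alpha)}U_{w(\theta)},\qquad U(\theta,0)=1 .
\]
Arguments of $w$ and of $U(\cdot,n)$ are taken modulo $1$. We treat two kinds of coding $w$.

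\bigskip
\textbf{(P1) Sturmian protocol.} There are two steps $U_0,U_1$, and $w(\theta)=\lfloor\theta+\alpha\rfloor$ for $\theta\in[0,1)$. This is \eqref{sturm}.

\bigskip
\textbf{(P2) Sampled square wave.} Numbers $0=\beta_0<\beta_1<\dots<\beta_m=1$ are fixed, independently of $\alpha$. There are $m$ steps, and $w(\theta)=a$ for $\theta\in[\beta_a,\beta_{a+1})$.

\bigskip
Unless stated otherwise, constants $C$ depend only on the protocol. In particular they do not depend on $\cH$ or on the $U_a$. We study the time average in the Heisenberg picture,
\[
M_N(\theta)=\frac1N\sum_{n=0}^{N-1}U(\theta,n)^{-1},
\]
whose dependence on $\alpha$ is left implicit. We compare it with
\[
Q=\sum_a(1-U_a)^*(1-U_a).
\]
The semigroup $e^{-tQ}$ is the mean evolution under the random drive that applies each $U_a$ and each $U_a^{-1}$ at rate one. Let $\Pi$ be the orthogonal projection on $\ker Q$, the space of vectors fixed by every $U_a$.

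\subsection{The phase torus}

Both protocols can be written as
\begin{equation}\label{unified}
U_{w(\theta)}=W^{\lfloor\theta+\alpha\rfloor}A(\theta),\qquad\theta\in[0,1).
\end{equation}
Here $W$ is unitary, $A$ is unitary and constant on each interval $[\beta_j,\beta_{j+1})$, and neither depends on $\alpha$. Under (P1), take $m=1$, $\beta_0=0$, $\beta_1=1$, $A=U_0$ and $W=U_1U_0^{-1}$. Under (P2), take $A(\theta)=U_{w(\theta)}$ and $W=1$.

\begin{Def}
A section is a function $u:[0,1]^2\to\cH$ such that
\begin{equation}\label{glue}
u(\theta,0)=A(\theta)\,u(\theta,1),\qquad u(0,s)=W\,u(1,s).
\end{equation}
\end{Def}

The gluing unitaries are locally constant away from the $m$ points $p_j=(\beta_j,0)$ of the torus $\R^2/\Z^2$, which we call the punctures. They define a flat unitary bundle over the complement $\Sigma$ of the punctures. Smoothness and partial derivatives of sections are understood in this bundle. By \eqref{unified}, parallel transport from the top edge back to itself in the direction $(\alpha,1)$ is one step of the drive.

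Let $\cD$ be the closure in $H^1((0,1)^2;\cH)$ of the smooth sections with compact support in $\Sigma$. Norms of sections are $L^2$ norms. For $z=\alpha+iy$ with $y>0$, define the energy
\begin{equation}\label{energy}
\cE_z(u)=y^{-1}\|(\partial_s+\alpha\partial_\theta)u\|^2+y\,\|\partial_\theta u\|^2 .
\end{equation}

\begin{Prop}\label{Pidentity}
For $u\in\cD$, we have $\|(\partial_s+z\partial_\theta)u\|^2=\|(\partial_s+\bar z\partial_\theta)u\|^2=y\,\cE_z(u)$.
\end{Prop}

\begin{proof}
By density, assume that $u$ is smooth with compact support in $\Sigma$. On such sections $\partial_s$ and $\partial_\theta$ are skew-symmetric and commute. Hence
\[
(\partial_su,\partial_\theta u)=-(u,\partial_s\partial_\theta u)=(\partial_\theta u,\partial_su)
\]
is real, and so is $((\partial_s+\alpha\partial_\theta)u,\partial_\theta u)$. The cross term in $\|(\partial_s+\alpha\partial_\theta)u\pm iy\,\partial_\theta u\|^2$ therefore vanishes.
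\end{proof}

This identity uses the flatness of the bundle, that is, the fact that the drive is piecewise constant in $\theta$. It fails for smooth drives in general.

\subsection{Results}

\begin{Theo}\label{Tergodic}
Assume (P1) or (P2). For Lebesgue almost every $\alpha\in(0,1)$,
\[
\lim_{N\to\infty}\ \sup_{\theta}\ \|M_N(\theta)\xi-\Pi\xi\|=0\qquad\text{for all }\xi\in\cH .
\]
\end{Theo}

The convergence is controlled by that of the random drive, on a logarithmic time scale.

\begin{Theo}\label{Trate}
Assume (P1) or (P2). For all $N\ge2$ and $\xi\in\cH$,
\[
\int_0^1\!\!\int_0^1\|M_N(\theta)\xi\|\,d\theta\,d\alpha\le C\,\Big(\xi,\big(1+(\log N)^{2/5}Q\big)^{-1}\xi\Big)^{1/2}.
\]
\end{Theo}

\begin{Remark}
The exceptional set of frequencies depends on the $U_a$, and no irrational $\alpha$ works for all of them. Under (P1), take $\cH=\mathbb C$, $U_0=e^{-i\alpha}$ and $U_1=e^{i(1-\alpha)}$. Then $\Pi=0$, but $U(\theta,n)=e^{i(\theta-\{\theta+n\alpha\})}$ has a non-zero time average. Our results thus say nothing about a prescribed frequency such as the golden mean. They also leave open the case of smooth drives acting everywhere.
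\end{Remark}

\begin{Remark}
We do not claim that $2/5$ is optimal, but it cannot be replaced by any number larger than $2$. Take (P2) with $m=2$, $\beta_1=1/2$, $\cH=\mathbb C$ and $U_0=\bar U_1=e^{ib}$. Khintchine's discrepancy bound \cite{KN} gives, for almost every $\alpha$ and any $\epsilon>0$, that $|U(\theta,n)-1|\le C_{\alpha,\epsilon}\,b\,(\log N)^{1+\epsilon}$ for all $n\le N$. With $b=(\log N)^{-1-2\epsilon}$, the left side in Theorem \ref{Trate} tends to $1$, while $Q\sim2b^2$.
\end{Remark}

In the next three corollaries there are two Hamiltonians, switched by (P1) or by (P2) with $m=2$. We write $\Delta$ for the adjacency operator of $\Z^d$, with $d\ge1$ arbitrary. The first corollary concerns a single particle, and allows any potential.

\begin{Cor}\label{Canderson}
Let $V$ be a bounded real potential on $\Z^d$, and let $H_a=-g_a\Delta+V$ with $g_0\ne g_1$. For finite $\Lambda\subset\Z^d$, set
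\[
P_N(\Lambda,\theta)=\sup_{\|\psi\|=1}\frac1N\sum_{n=0}^{N-1}\|1_\Lambda U(\theta,n)\psi\|^2 .
\]
\begin{enumerate}
\item For all but countably many $\tau$, and for almost every $\alpha$, we have $\sup_\theta P_N(\Lambda,\theta)\to0$ for every finite $\Lambda$.
\item If $\tau\max_a\|H_a\|\le1$, then $\tau$ is not exceptional and
\[
\int_0^1\!\!\int_0^1P_N(\Lambda,\theta)\,d\theta\,d\alpha\le C'|\Lambda|\,(\log N)^{-1/11},
\]
where $C'$ depends only on the protocol and on $\tau|g_0-g_1|$.
\item Part 1 also holds for $H_1=H_0+g\,1_{\{0\}}$ with $g\ne0$, provided $\delta_0$ is a cyclic vector for $H_0$.
\end{enumerate}
\end{Cor}

In particular $\sup_n\sum_x|x|^q\,|(U(\theta,n)\psi)(x)|^2=\infty$ for every $q>0$ and every $\psi\ne0$. For i.i.d.\ potentials with a bounded density, $\delta_0$ is almost surely cyclic whenever $H_0$ has pure point spectrum \cite{Simon}, so Part 3 applies throughout the localized regime. For a random potential, Fubini's theorem lets one choose $(\tau,\alpha)$ first, outside a null set, and conclude almost surely.

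The second corollary concerns non-interacting fermions at positive density, in infinite volume.

\begin{Cor}\label{Cheating}
Let $H_a=-g_a\Delta+V$ with $g_0\ne g_1$, where the $V_x$ are i.i.d., bounded and without atoms. Let $\rho=f(H_0)$, with $0\le f\le1$ Borel, be the initial one-particle density matrix. Let
\[
e(n)=\mathbb E\big(\delta_0,\rho\,U(\theta,n)^*H_0U(\theta,n)\delta_0\big)
\]
be the energy per site. For all but countably many $\tau$, almost every $\alpha$ and every $\theta$,
\[
\frac1N\sum_{n=0}^{N-1}|e(n)-e_\infty|^2\longrightarrow0,\qquad e_\infty=\mathbb E(\delta_0,\rho\,\delta_0)\;\mathbb E V_0 .
\]
\end{Cor}

The number $e_\infty$ is the energy per site at infinite temperature and at the same particle density.

The third corollary concerns interacting spins on $\Z^d$. With $X_x,Z_x$ the Pauli matrices, let
\begin{equation}\label{ising}
H_a=H_Z+\gamma_aH_X,\qquad H_Z=\sum_xh_xZ_x+\sum_{x\sim y}J_{xy}Z_xZ_y,\qquad H_X=\sum_x\Gamma_xX_x .
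\end{equation}
We assume that the coefficients are bounded, that $\Gamma_x\ne0$ for all $x$, and that the numbers $h_x,J_{xy}$ are linearly independent over $\mathbb Q$. The last condition holds almost surely for independent variables without atoms. For $d=1$ and small $\gamma_a$, this is the model in which Imbrie \cite{Imbrie} proved many-body localization under an assumption on level statistics. We write $\tr$ for the tracial (infinite temperature) state, and $O(n)$ for the Heisenberg evolution of $O$ after $n$ steps.

\begin{Cor}\label{Cspins}
Let $\gamma_0\ne\gamma_1$. For all but countably many $\tau$, almost every $\alpha$, every $\theta$ and all local observables $O,O'$ with $\tr O=0$,
\[
\tr\Big|\frac1N\sum_{n=0}^{N-1}O(n)\Big|^2\longrightarrow0,\qquad
\frac1N\sum_{n=0}^{N-1}\big|\tr\big(O'O(n)\big)\big|^2\longrightarrow0 .
\]
\end{Cor}

The first limit implies that time averages thermalize, in mean square over initial spin configurations drawn uniformly at random. The second excludes both local memory and persistent oscillations at infinite temperature.

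Finally, for finite systems the genericity assumption on the steps can be dropped.

\begin{Cor}\label{Cgroup}
Let the $U_a$ be elements of a compact metrizable group $G$ that generate a dense subgroup. Under (P1) or (P2), for almost every $\alpha$ and every $\theta$, the sequence $U(\theta,n)$ is equidistributed for the Haar measure of $G$.
\end{Cor}

\section{Proof of Theorems \ref{Tergodic} and \ref{Trate}}\label{Sproof}

The main task is to bound $M_N\xi$ for $\xi$ in the range of $Q^{1/2}$. For $\xi\in\cH$ and $u\in\cD$, put
\[
\Phi_\xi(u)=\int_0^1\big(\xi,u(\theta,1)\big)\,d\theta .
\]
By the trace theorem, this is a continuous linear functional on $\cD$. The first ingredient says that a section of small energy cannot see $\xi$, for most $\alpha$ and however small $y$ is.

\begin{Prop}[Energy estimate]\label{Penergy}
Let $\xi=Q^{1/2}\eta$. There is a harmonic function $h\ge0$ on the upper half-plane such that
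\[
|\Phi_\xi(u)|^2\le h(z)\,\cE_z(u)\qquad\text{for all $u\in\cD$ and all $z$},
\]
and $\int_0^1h(\alpha+iy)\,d\alpha\le C\|\eta\|^2$ for all $0<y\le1/2$.
\end{Prop}

The second ingredient produces a section of small energy that does see $\xi$, unless $M_N\xi$ is small. It needs the punctures to be well separated in the metric associated with $\cE_{\alpha+i\ell^2}$.

\begin{Def}[Good scale]
Given $\alpha,\delta,\ell\in(0,1)$, let
\[
D_j=\big\{(\theta,s)\in\R^2:\ \ell^{-2}(\theta-\beta_j-\alpha s)^2+\ell^2s^2\le9\delta^2\big\},\qquad0\le j<m .
\]
We say that $\ell$ is $\delta$-good for $\alpha$ if the sets $D_j+(k,n)$, for $0\le j<m$ and $(k,n)\in\Z^2$, are pairwise disjoint.
\end{Def}

\begin{Prop}\label{Pgood}
If $6\delta\ell<\min_j(\beta_{j+1}-\beta_j)$, the set of $\alpha$ for which $\ell$ is not $\delta$-good has measure at most $144m^2\delta^2$.
\end{Prop}

\begin{proof}
Suppose that $D_j$ meets $D_i+(k,n)$, with $(i,k,n)\ne(j,0,0)$. Then
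\[
|n|\le6\delta/\ell,\qquad|\beta_i+k-\beta_j-n\alpha|\le6\delta\ell .
\]
The hypothesis excludes $n=0$. For given $i,j$ and $n\ne0$, the set of $\alpha\in(0,1)$ satisfying the second inequality for some $k$ has measure at most $12\delta\ell$. There are at most $12m^2\delta/\ell$ such triples.
\end{proof}

From now on, let
\begin{equation}\label{scales}
\cS=\{2^{-k}:k\in\Z\}\cap[N^{-1/2},N^{-1/4}],\qquad J=|\cS|,\qquad\delta=J^{-1/10}.
\end{equation}
For large $N$, the number $J$ is comparable to $\log N$. Below, ``$N$ large'' means $N\ge N_0$ with $N_0$ depending only on the protocol.

\begin{Prop}[Test sections]\label{Ptest}
Let $N$ be large, $\alpha\in(0,1)$ and $\xi\in\cH$. There is a set $\cS'\subset\cS$ with $|\cS'|\ge3J/4$ and the following property. For every $\ell\in\cS'$ that is $\delta$-good for $\alpha$, there is $u\in\cD$ with
\[
\cE_{\alpha+i\ell^2}(u)\le CJ^{-2/5},\qquad
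\Big|\Phi_\xi(u)-\int_0^1\|M_N(\theta)\xi\|\,d\theta\Big|\le CJ^{-1/5}\|\xi\| .
\]
\end{Prop}

Propositions \ref{Penergy} and \ref{Ptest} are proved in Sections \ref{Senergy} and \ref{Stest}.

\begin{proof}[Proof of Theorem \ref{Trate}]
Since $\|M_N\|\le1$ and $\|Q\|\le C$, we may assume that $N$ is large. First let $\xi=Q^{1/2}\eta$, so that $\|\xi\|\le C\|\eta\|$. With $h$ from Proposition \ref{Penergy}, put
\[
\bar h(\alpha)=\frac1J\sum_{\ell\in\cS}h(\alpha+i\ell^2),\qquad\text{so that}\quad\int_0^1\bar h(\alpha)\,d\alpha\le C\|\eta\|^2 .
\]
Let $\mathcal B$ be the set of $\alpha$ for which more than $J/4$ scales of $\cS$ are not $\delta$-good. By Proposition \ref{Pgood} and Markov's inequality, $\mathcal B$ has measure at most $C\delta^2=CJ^{-1/5}$.

Fix $\alpha\notin\mathcal B$. At most $J/4$ scales are not $\delta$-good, at most $J/4$ lie outside $\cS'$, and at most $J/4$ satisfy $h(\alpha+i\ell^2)>4\bar h(\alpha)$. Choose a scale $\ell$ in none of these three sets. Applying Proposition \ref{Penergy} to the section given by Proposition \ref{Ptest}, we get
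\[
\int_0^1\|M_N(\theta)\xi\|\,d\theta\le CJ^{-1/5}\big(\bar h(\alpha)^{1/2}+\|\xi\|\big).
\]
For $\alpha\in\mathcal B$, the left side is at most $\|\xi\|$. Integrating over $\alpha$ gives
\begin{equation}\label{core}
\int_0^1\!\!\int_0^1\|M_N(\theta)Q^{1/2}\eta\|\,d\theta\,d\alpha\le C(\log N)^{-1/5}\|\eta\| .
\end{equation}

Now let $\xi$ be arbitrary, and put $t=(\log N)^{2/5}$. Write $\xi=\xi_0+Q^{1/2}\eta$, with
\[
\xi_0=(1+tQ)^{-1}\xi,\qquad\eta=tQ^{1/2}(1+tQ)^{-1}\xi .
\]
Then $\|\xi_0\|^2+t^{-1}\|\eta\|^2=(\xi,(1+tQ)^{-1}\xi)$. The theorem follows from $\|M_N\xi_0\|\le\|\xi_0\|$ and \eqref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tergodic}]
Since $M_N(\theta)\Pi=\Pi$ and $\|M_N(\theta)\|\le1$, it suffices to treat $\xi$ in a countable dense subset of $(\ker Q)^\perp$. For such $\xi$, the right side in Theorem \ref{Trate} tends to $0$, by the spectral theorem. Hence, for almost every $\alpha$,
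\begin{equation}\label{inf}
\inf_L\int_0^1\|M_L(\theta)\xi\|\,d\theta=0 .
\end{equation}

Fix an irrational $\alpha$ with this property. We conclude by a standard subadditivity argument. Since $U(\theta,n+k)^{-1}=U(\theta,n)^{-1}U(\theta+n\alpha,k)^{-1}$, the operator
\[
\frac1N\sum_{n=0}^{N-1}U(\theta,n)^{-1}M_L(\theta+n\alpha)
\]
differs from $M_N(\theta)$ by at most $2L/N$ in norm. Therefore
\[
\|M_N(\theta)\xi\|\le\frac1N\sum_{n=0}^{N-1}\|M_L(\theta+n\alpha)\xi\|+\frac{2L}N\|\xi\| .
\]
The function $\theta\mapsto\|M_L(\theta)\xi\|$ is a step function, so its averages along an irrational rotation converge to its integral, uniformly in $\theta$. Let $N\to\infty$ and use \eqref{inf}.
\end{proof}

\section{Energy estimate}\label{Senergy}

We prove Proposition \ref{Penergy}, first at $z=i$ and then at all $z$. Put $\partial_\pm=\partial_s\pm i\partial_\theta$. By Proposition \ref{Pidentity},
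\begin{equation}\label{isom}
\|\partial_+u\|=\|\partial_-u\|=\|\nabla u\|,\qquad u\in\cD .
\end{equation}

\begin{proof}[Proof of Proposition \ref{Penergy}]
Let $u\in\cD$ and $\bar u=\int_0^1u(\theta,1)\,d\theta$. Let $I$ be a fixed interval in the boundary of the square. By the trace and Poincar\'e inequalities, the average of $u$ over $I$ differs from $\bar u$ by at most $C_I\|\nabla u\|$. The constant does not depend on $\cH$, as one sees by applying the scalar inequality to each coordinate and summing the squares.

Average the first relation in \eqref{glue} over $[\beta_j,\beta_{j+1}]$, and the second over $[0,1]$. This gives
\[
\|(1-A(\beta_j))\bar u\|\le C\|\nabla u\|,\qquad\|(1-W)\bar u\|\le C\|\nabla u\| .
\]
Each $U_a$ has the form $A(\beta_j)$ or $WA(\beta_j)$, so $\|Q^{1/2}\bar u\|\le C\|\nabla u\|$. With \eqref{isom},
\[
|\Phi_\xi(u)|=|(\eta,Q^{1/2}\bar u)|\le C\|\eta\|\,\|\partial_+u\| .
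\]
By the Riesz representation theorem, there is $v\in L^2((0,1)^2;\cH)$ such that
\begin{equation}\label{riesz}
\Phi_\xi(u)=(v,\partial_+u)\quad\text{for all }u\in\cD,\qquad\|v\|\le C\|\eta\| .
\end{equation}

By \eqref{isom}, the map $\partial_+u\mapsto\partial_-u$ is a well defined isometry on $\partial_+\cD$. Extend it by continuity to the closure of this space, and by zero on the orthogonal complement. This defines a contraction $B$ on $L^2((0,1)^2;\cH)$. For $z=\alpha+iy$ with $y>0$, let
\[
\zeta=\frac{z-i}{z+i},\qquad\text{so that}\quad1-|\zeta|^2=\frac{4y}{|z+i|^2}>0 .
\]
For $u\in\cD$ we have
\[
(\partial_s+z\partial_\theta)u=\frac{1-iz}2\,\partial_+u+\frac{1+iz}2\,\partial_-u=\frac{1-iz}2\,(1-\zeta B)\,\partial_+u .
\]
Put $v_z=(1-\bar\zeta B^*)^{-1}v$. Then \eqref{riesz} gives $\Phi_\xi(u)=\frac2{1-iz}\big(v_z,(\partial_s+z\partial_\theta)u\big)$. Since $|1-iz|=|z+i|$, Proposition \ref{Pidentity} yields
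\begin{equation}\label{vz}
|\Phi_\xi(u)|^2\le(1-|\zeta|^2)\,\|v_z\|^2\,\cE_z(u).
\end{equation}

Now define
\[
h(z)=\operatorname{Re}\big(v,(1+\bar\zeta B^*)(1-\bar\zeta B^*)^{-1}v\big).
\]
This function is harmonic, and $h(i)=\|v\|^2$. Substituting $v=(1-\bar\zeta B^*)v_z$, we find
\[
h(z)=\|v_z\|^2-|\zeta|^2\|B^*v_z\|^2\ge(1-|\zeta|^2)\|v_z\|^2 .
\]
Together with \eqref{vz}, this is the first claim. For the second, apply the Herglotz representation of the non-negative harmonic function $h$ in the half-plane above height $y\le1/2$:
\[
h(i)\ge\frac1\pi\int_\R\frac{1-y}{\alpha^2+(1-y)^2}\,h(\alpha+iy)\,d\alpha\ge\frac1{4\pi}\int_0^1h(\alpha+iy)\,d\alpha .\qedhere
\]
\end{proof}

\section{Test sections}\label{Stest}

In this section we prove Proposition \ref{Ptest}. We fix $\alpha$, $\xi$ and a large $N$, and use the notation \eqref{scales}. In particular $\ell\le\delta$ for all $\ell\in\cS$. The time average first provides an almost invariant function on the circle. We smooth this function and extend it to the torus, and then repair the result near the punctures.

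\subsection{An almost invariant function}

Let $e(\theta)=M_N(\theta)\xi/\|M_N(\theta)\xi\|$, with $e(\theta)=0$ if the denominator vanishes. For $\theta\in[0,1)$, define
\[
F(\theta)=\frac1N\sum_{n=0}^{N-1}U(\theta-n\alpha,n)\,e(\theta-n\alpha),\qquad G(\theta)=A(\theta)F(\theta),
\]
where the argument of $e$ is taken modulo $1$. Both functions are bounded by $1$ in norm. A change of variables gives
\begin{equation}\label{pairing}
\int_0^1(\xi,F(\theta))\,d\theta=\int_0^1(M_N(\theta)\xi,e(\theta))\,d\theta=\int_0^1\|M_N(\theta)\xi\|\,d\theta .
\end{equation}
The sums defining $U_{w(\theta)}F(\theta)$ and $F(\{\theta+\alpha\})$ have $N-1$ terms in common, so these two vectors differ by at most $2/N$.

Extend $F$ and $G$ to $\R$ by the rule
\begin{equation}\label{twist}
F(\theta-1)=WF(\theta),\qquad G(\theta-1)=WG(\theta).
\end{equation}
By \eqref{unified}, the last estimate becomes
\begin{equation}\label{almost}
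\|G(\theta)-F(\theta+\alpha)\|\le2/N\qquad\text{for all }\theta\in\R .
\end{equation}

\subsection{Smoothing and choice of the scale}

Fix a smooth function $\chi\ge0$ with integral $1$ and support in $[-1,1]$. For $\ell\in\cS$, let $F_\ell$ and $G_\ell$ be the convolutions of $F$ and $G$ with $(\delta\ell)^{-1}\chi(\cdot/\delta\ell)$. They satisfy \eqref{twist} and \eqref{almost}, and are bounded by $1$.

Translations act as a strongly continuous unitary group on the functions satisfying \eqref{twist}, equipped with the norm of $L^2(0,1)$. Moreover
\[
\sup_{\lambda\in\R}\ \sum_{k\in\Z}|2^{-k}\lambda\,\hat\chi(2^{-k}\lambda)|^2<\infty .
\]
The spectral theorem therefore gives
\[
\sum_{\ell\in\cS}(\delta\ell)^2\big(\|F_\ell'\|^2_{L^2(0,1)}+\|G_\ell'\|_{L^2(0,1)}^2\big)\le C .
\]
Let $\cS'$ be the set of scales for which the summand is at most $4C/J$. Then $|\cS'|\ge3J/4$.

Fix $\ell\in\cS'$ that is $\delta$-good for $\alpha$, and let $z=\alpha+i\ell^2$. On the square, define
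\[
u_0(\theta,s)=(1-s)\,G_\ell(\theta-\alpha s)+s\,F_\ell(\theta+\alpha-\alpha s).
\]
This function is smooth and bounded by $1$. By \eqref{almost}, $(\partial_s+\alpha\partial_\theta)u_0$ is bounded by $2/N$. Thus the expression \eqref{energy}, computed on the open square, satisfies
\begin{equation}\label{eps}
\cE_z(u_0)\le\frac4{N^2\ell^2}+\ell^2\big(\|F_\ell'\|^2+\|G_\ell'\|^2\big)\le\frac4N+\frac{4C}{\delta^2J}\le\epsilon^2,
\end{equation}
where $\epsilon=C_1J^{-2/5}$ for a suitable constant $C_1$. For $N$ large, $\epsilon\le1$.

The second relation in \eqref{glue} holds for $u_0$, by \eqref{twist}. The first one reads $G_\ell(\theta)=A(\theta)F_\ell(\theta)$. It holds as soon as $\theta$ is at distance more than $\delta\ell$ from $\beta_0,\dots,\beta_m$, because $A$ is then constant on the support of the convolution. Hence $u_0$ is a locally Lipschitz section on the torus, except across $m$ horizontal slits of half-length $\delta\ell$ centred at the punctures.

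\subsection{Repair near the punctures}

Since $\ell$ is $\delta$-good, the sets $D_j$ project injectively onto disjoint subsets of the torus. On $D_j$ we use the coordinates
\[
a=\ell^{-1}(\theta-\beta_j-\alpha s),\qquad b=\ell s .
\]
They preserve area, and
\[
\partial_a=\ell\,\partial_\theta,\qquad\partial_b=\ell^{-1}(\partial_s+\alpha\partial_\theta).
\]
So $\cE_z$ is the usual Dirichlet integral in $(a,b)$. The set $D_j$ is the disc of radius $3\delta$, and the only slit that meets it is $\{|a|\le\delta,\ b=0\}$.

Let $(r,\varphi)$ be polar coordinates in this disc. By \eqref{eps},
\[
\int_{2\delta}^{3\delta}\int_0^{2\pi}\|\partial_\varphi u_0(r,\varphi)\|_\cH^2\,d\varphi\,\frac{dr}r\le\epsilon^2 .
\]
As $\log(3/2)>1/3$, there is $r_j\in(2\delta,3\delta)$ for which the inner integral is at most $3\epsilon^2$. Define $u=u_0$ outside the $m$ discs $\{r<r_j\}$. Inside them, set
\[
u(r,\varphi)=(r/r_j)^{\epsilon}\,u_0(r_j,\varphi),
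\]
where fibres along a ray are identified by parallel transport. Then $u$ is a locally Lipschitz section on all of $\Sigma$, bounded by $1$. Its energy in one disc is
\[
\int_0^{r_j}\Big(\frac r{r_j}\Big)^{2\epsilon}\frac{dr}r\int_0^{2\pi}\Big(\epsilon^2\|u_0(r_j,\varphi)\|_\cH^2+\|\partial_\varphi u_0(r_j,\varphi)\|_\cH^2\Big)d\varphi\le\frac{(2\pi+3)\epsilon^2}{2\epsilon}\le5\epsilon .
\]
Therefore $\cE_z(u)\le\epsilon^2+5m\epsilon\le CJ^{-2/5}$, which is the first bound in Proposition \ref{Ptest}.

To see that $u\in\cD$, multiply it by a cutoff that vanishes for $r\le\varrho$, equals $1$ for $r\ge2\varrho$, and has gradient at most $2/\varrho$. Since $u$ has finite energy and $\|u\|_\cH\le(r/r_j)^\epsilon$, the product converges to $u$ in $H^1$ as $\varrho\to0$. The product is Lipschitz with compact support in $\Sigma$, so it belongs to $\cD$ by mollification.

It remains to evaluate $\Phi_\xi(u)$. The top edge of the square lifts to the lines $s\in\Z$. Each $D_j$ meets at most $6\delta/\ell+1$ of these lines, each in an interval of length at most $6\delta\ell$. As $\ell\le\delta$, we have $u(\theta,1)=F_\ell(\theta)$ outside a set of $\theta$ of measure at most $42m\delta^2$. Also,
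\[
\Big\|\int_0^1(F_\ell-F)\,d\theta\Big\|\le2\delta\ell\le2\delta^2,
\]
because translating $F$ by $t$ changes its integral over $[0,1]$ by at most $2|t|$. With \eqref{pairing}, these two facts give
\[
\Big|\Phi_\xi(u)-\int_0^1\|M_N(\theta)\xi\|\,d\theta\Big|\le(84m+2)\,\delta^2\|\xi\| .
\]
Since $\delta^2=J^{-1/5}$, Proposition \ref{Ptest} is proved. \qed

\section{Proof of the corollaries}\label{Scor}

We first pass from vectors to operators, as in the usual proof of the RAGE theorem.

\begin{Prop}\label{Prage}
Assume that no non-zero finite-dimensional subspace of $\cH$ is invariant under all the $U_a$. Then, for almost every $\alpha$ and every Hilbert--Schmidt operator $K$,
\[
\sup_\theta\Big\|\frac1N\sum_{n=0}^{N-1}U(\theta,n)^*KU(\theta,n)\Big\|_{HS}\longrightarrow0 .
\]
In particular $\frac1N\sum_{n<N}|(\psi,U(\theta,n)^{-1}\xi)|^2\to0$ for all $\psi,\xi\in\cH$ and all $\theta$.
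\end{Prop}

\begin{proof}
Apply Theorem \ref{Tergodic} to the unitaries $K\mapsto U_aKU_a^*$ on the Hilbert--Schmidt class. If $K$ is fixed by all of them, then $K^*K$ commutes with every $U_a$. Its eigenspaces for non-zero eigenvalues are finite-dimensional and invariant, so $K=0$. The last claim is the case $K=(\xi,\cdot)\,\xi$.
\end{proof}

Call $\tau$ \emph{admissible} for a self-adjoint operator $H$ if no two distinct eigenvalues of $H$ differ by a multiple of $2\pi/\tau$. By separability, all but countably many $\tau$ are admissible, and so is every $\tau<\pi/\|H\|$ when $H$ is bounded. For admissible $\tau$, each eigenspace of $e^{-i\tau H}$ is an eigenspace of $H$. A finite-dimensional subspace invariant under $e^{-i\tau H}$ is then spanned by eigenvectors of $H$, and hence is invariant under $H$.

\begin{proof}[Proof of Corollary \ref{Canderson}]
Let $\tau$ be admissible for $H_0$ and $H_1$, and let $E$ be a finite-dimensional subspace invariant under $U_0$ and $U_1$. Then $E$ is invariant under $H_0$ and $H_1$, hence under their difference.

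In Part 1, $E$ is invariant under $\Delta$. This operator has no eigenvalue, so $E=\{0\}$. In Part 3, $E$ is invariant under $1_{\{0\}}$, so it either contains $\delta_0$ or is orthogonal to it. By cyclicity, the first case would give $E=\ell^2(\Z^d)$, and the second gives $E=\{0\}$. Parts 1 and 3 now follow from Proposition \ref{Prage} with $K=1_\Lambda$.

For Part 2, we apply Theorem \ref{Trate} on the Hilbert--Schmidt class. The operator $\ad H_a=[H_a,\cdot\,]$ is self-adjoint there, with norm at most $2/\tau$. Since $|1-e^{ix}|\ge|x|/2$ for $|x|\le2$,
\[
(K,QK)\ge\frac{\tau^2}4\sum_{a=0,1}\|[H_a,K]\|_{HS}^2\ge\frac{\tau^2(g_0-g_1)^2}8\,\|[\Delta,K]\|_{HS}^2 .
\]
Put $t=(\log N)^{2/5}$, $R^2=t\,\tau^2(g_0-g_1)^2/8$ and $K=1_{\{x\}}$. By operator monotonicity of the inverse,
\[
(K,(1+tQ)^{-1}K)\le\big(K,(1+R^2(\ad\Delta)^2)^{-1}K\big)=\int_\R\frac{e^{-|s|/R}}{2R}\,|(\delta_x,e^{is\Delta}\delta_x)|^2\,ds .
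\]
In terms of the Bessel function $J_0$, we have $|(\delta_x,e^{is\Delta}\delta_x)|^2=|J_0(2s)|^{2d}\le C(1+|s|)^{-1}$. The integral is thus at most $C\log(2+R)/R$.

Since $P_N(\{x\},\theta)\le\|M_N(\theta)K\|_{HS}$ and $R$ is proportional to $(\log N)^{1/5}$, Theorem \ref{Trate} gives the claim for $\Lambda=\{x\}$. Summing over $x\in\Lambda$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cheating}]
Let $\cH$ be the Hilbert space of translation covariant random kernels $K_\omega(x,y)$, with norm $\|K\|^2=\mathbb E\sum_x|K_\omega(x,0)|^2$; see \cite{BGKS}. It contains $1$, $\rho$ and $H_0$. The operators $\cL_a=[H_a,\cdot\,]$ are bounded and self-adjoint on $\cH$, and they annihilate $1$. We take $U_a=e^{-i\tau\cL_a}$ as the steps, with $\tau$ admissible for both $\cL_a$.

Let $E\subset\cH$ be finite-dimensional and invariant under both steps. Then $E$ is invariant under $[V,\cdot\,]$ and $[\Delta,\cdot\,]$. The first of these multiplies $K(x,y)$ by $V_x-V_y$, a variable without atoms when $x\ne y$. Its eigenvectors are therefore diagonal kernels, and so are all elements of $E$.

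For $K\in E$, the kernel $[\Delta,K]$ belongs to $E$ and has zero diagonal, so it vanishes. This means that $K(x,x)$ does not depend on $x$. By ergodicity it does not depend on $\omega$ either. Thus $E\subset\mathbb C1$.

Proposition \ref{Prage} now applies on the orthogonal complement of $1$. Take for $\xi$ and $\psi$ the projections of $H_0$ and $\rho$ on this complement. Since $(1,H_0)=\mathbb EV_0$, we have $(\psi,U(\theta,n)^{-1}\xi)=e(n)-e_\infty$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cspins}]
Let $\cH$ be the completion of the local observables for the inner product $(O,O')=\tr(O^*O')$. The infinite volume dynamics generated by $H_a$ exists and preserves $\tr$ \cite[Section 6.2]{BR}. It defines a strongly continuous unitary group $e^{it\cL_a}$ on $\cH$, with $\cL_aO=[H_a,O]$ for local $O$. Take $U_a=e^{-i\tau\cL_a}$, with $\tau$ admissible for both $\cL_a$, so that $O(n)=U(\theta,n)^{-1}O$.

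By Theorem \ref{Tergodic} and Proposition \ref{Prage}, applied on the orthogonal complement of $1$, it suffices to prove the following: a finite-dimensional subspace $E$ invariant under $\cL_0$ and $\cL_1$ is contained in $\mathbb C1$.

Taking linear combinations of $\cL_0$ and $\cL_1$, we obtain symmetric operators $\cL_Z,\cL_X$ on $E$ such that, for $K\in E$ and local $O$,
\begin{equation}\label{weak}
(\cL_ZK,O)=(K,[H_Z,O]),\qquad(\cL_XK,O)=(K,[H_X,O]).
\end{equation}
Every $K\in\cH$ has an orthogonal expansion $K=\sum_SX_Sf_S$ over the finite sets $S\subset\Z^d$. Here $X_S=\prod_{x\in S}X_x$, and $f_S$ is a square integrable function of the configuration $\sigma$ of the $Z$-spins. By \eqref{weak}, $\cL_Z$ multiplies $f_S$ by
\[
\omega_S(\sigma)=-2\sum_{x\in S}h_x\sigma_x-2\sum_{x\in S,\ y\notin S,\ x\sim y}J_{xy}\sigma_x\sigma_y .
\]
By rational independence, the value of $\omega_S(\sigma)$ determines $S$, as well as the spins on $S$ and on its outer boundary. Diagonalizing $\cL_Z$, we obtain a basis of $E$ made of elements $X_Sf$, where $f$ is supported on a single configuration of these spins.

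Suppose that $E\not\subset\mathbb C1$. Among the basis elements that are not multiples of $1$, choose $K=X_Sf$ with $|S|$ maximal. Write $f^y$ for $f$ composed with the flip of the spin $y$. There is a site $y\notin S$ with $f^y\ne f$. If $S\neq\emptyset$, any site of its outer boundary will do. If $S=\emptyset$, such a site exists because a function invariant under all flips is constant.

By \eqref{weak}, the component of $\cL_XK\in E$ indexed by $S\cup\{y\}$ equals $\Gamma_y(f-f^y)$, which is not zero. This contradicts the maximality of $|S|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cgroup}]
The group $G$ has countably many classes of irreducible unitary representations. In each non-trivial one, $\pi$, the operators $\pi(U_a)$ have no common fixed vector other than zero, since the $U_a$ generate a dense subgroup. By Theorem \ref{Tergodic}, for almost every $\alpha$,
\[
\frac1N\sum_{n=0}^{N-1}\pi(U(\theta,n))^*\longrightarrow0
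\]
for all such $\pi$ and all $\theta$. This is Weyl's criterion for equidistribution in $G$.
\end{proof}

\end{document}
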